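\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}

\begin{document}
\begin{center}
{\Large {\bf The trace of an automorphism of an\\[2mm]
extremal even unimodular lattice.}}
\vspace{1.5\baselineskip}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.}
{\small
We show that an automorphism of prime order $p$ of an extremal even
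unimodular lattice of dimension $24m$ either fixes no non-zero vector or
has trace between $-24$ and $24m/(p+1)$. This holds for all $m$ and $p$,
and both bounds are attained. The method also rules out two of the open types of
automorphisms in dimension 48 and seven of the open cases in dimension 72.
}

\section{Introduction}

Let $L$ be a lattice in Euclidean space $(\R^n,(,))$, with dual lattice
$L^{\#}$, and put $Q(x):=\frac12(x,x)$. One calls $L$ {\em even} if $Q$ takes
integer values on $L$, and {\em unimodular} if $L^{\#}=L$. The {\em minimum}
$\min(L)$ is the least value of $(x,x)$ on $L\setminus\{0\}$.
Every even unimodular lattice satisfies
$\min(L)\leq 2\lfloor\frac{n}{24}\rfloor+2$ (see \cite{MOS}), and it is
{\em extremal} if equality holds. Extremal lattices have been constructed up to
dimension 88 \cite{Sakamoto}. They are hardest to find in the
{\em jump dimensions} $n=24m$, where no example is known for $m\geq 4$.

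The examples in the jump dimensions were found with the help of their
symmetries, and Nebe has begun to classify these lattices by their
automorphisms. The first step is to restrict the action of an automorphism
$\sigma$ of prime order $p$. She did this for $n=48$ in \cite{N48}, and in
\cite{N72} for $n=72$ and, if $p>7$, for $n=96,120,144$. For arbitrary $m$
she treated the case where $\sigma-1$ has rank $p-1$ \cite{N72}.
One of the cases left over in dimension 48, an automorphism of order 5
and trace 8, led her to the lattice $P_{48m}$ \cite{Fourth}.
Here we give a restriction that is uniform in the dimension and the prime.

\begin{theorem}\label{main}
Let $L$ be an extremal even unimodular lattice of dimension $n=24m$. Let
$\sigma\in\Aut(L)$ have prime order $p$, and assume that its fixed lattice
$L_K$ has dimension $d>0$. Then
$$24\left\lfloor \frac mp\right\rfloor\ \leq\ d\ \leq\ \frac{2n}{p+1},
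\qquad\mbox{and so}\qquad -24\ \leq\ \tr(\sigma)\ \leq\ \frac{n}{p+1}.$$
If $p$ is odd and $\tr(\sigma)=\frac{n}{p+1}$, then $\det(L_K)=p^{d/2}$ and
$\min(\sqrt p\,L_K^{\#})\geq 2m+2$.
\end{theorem}

Each lattice in Table \ref{t1} attains the upper bound, and the automorphism
that characterises $P_{48m}$ is a case of equality. The lower bound is
attained by an involution of $\Gamma_{72}$ with $d=24$ and trace $-24$
\cite{N72}. The theorem does not classify the extremal lattices of any
dimension, and it does not decide their existence for $m\geq 4$.

\begin{table}[ht]
\centering
\caption{Automorphisms of trace $n/(p+1)$}\label{t1}
\smallskip
\begin{tabular}{|l|c|l|l|r|}
\hline
name & $n$ & $p$ & trace & ref. \\ \hline\hline
Leech lattice & 24 & $2,3,5,7,11,23$ & $8,6,4,3,2,1$ & \cite{ATLAS}\\ \hline
$P_{48p}$ & 48 & $11,23$ & $4,2$ & \cite{Fourth}\\ \hline
$P_{48q}$ & 48 & $23,47$ & $2,1$ & \cite{Fourth}\\ \hline
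$P_{48m}$ & 48 & $5$ & $8$ & \cite{Fourth}\\ \hline
$\Gamma_{72}$ & 72 & $2,5$ & $24,12$ & \cite{N72}\\ \hline
\end{tabular}
\end{table}

The case $p=2$ and the upper bound for $p=3$ follow directly from arguments
in \cite{N48} and \cite{N72}. For $p\geq 11$ we use Blichfeldt's packing
bound, as is done there. That bound is too weak for $p=5$ and $p=7$.
For these primes we prove a lower bound on the determinant of a lattice of
prime level. It comes from the constant term method of Siegel and of Mallows,
Odlyzko and Sloane \cite{MOS}, applied to the quotient of a theta series by an
eta product that is familiar from moonshine \cite{CN}.
The lower bound on $d$ extends a lemma in \cite[Section 2]{N72} on
3-elementary lattices of dimension at most 24.

\section{The type of an automorphism}

Let $L$ be even unimodular of dimension $n$ and let $\sigma\in\Aut(L)$ have
prime order $p$. Regard $\sigma$ as a linear map of $\R^n$ and put
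$$L_K:=L\cap\ker(\sigma-1),\qquad L_I:=L\cap\im(\sigma-1).$$
Write $d:=\dim(L_K)$, $(p-1)z:=\dim(L_I)$ and $p^s:=[L:L_K\perp L_I]$.

\begin{defn}[\cite{N48}]
The {\em type} of $\sigma$ is the symbol $p-(z,d)-s$.
\end{defn}

We have $n=d+(p-1)z$ and $\tr(\sigma)=d-z=(pd-n)/(p-1)$. So the upper bounds
in Theorem \ref{main} both say that $d\leq 2z$. The lower bound on $d$ gives
$pd-n\geq -24(p-1)$ and hence the lower bound on the trace.

A lattice $F$ is {\em $p$-elementary} if $pF^{\#}\subseteq F\subseteq F^{\#}$.
If $F$ is even and $p$-elementary and $p$ is odd, then $\dim(F)$ is even and
$\sqrt p\,F^{\#}$ is again even and $p$-elementary.
We need the following known facts; see \cite[Lemma 4.9]{N48} and
\cite[Section 3]{N72}.

\begin{remark}\label{facts}
\begin{itemize}
\item[(a)] The lattices $L_K$ and $L_I$ are even and $p$-elementary of
determinant $p^s$, and $s\leq z$. If $p$ is odd, then $s\equiv z\pmod 2$.
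\item[(b)] If $p=2$, then each of $L_K$ and $L_I$ has a sublattice of finite
index of the form $\sqrt2\,U$ with $U$ unimodular.
\item[(c)] If $p=3$, then $L_I$ has an even $3$-modular sublattice of finite index.
\end{itemize}
\end{remark}

\begin{remark}\label{small}
The inequality $d\leq 2z$ holds for all automorphisms of prime order of the
Leech lattice \cite{ATLAS}, and for all types in the list for extremal lattices
of dimension $48$ in \cite{Fourth}. In that list the involutions $\neq -1$
have $d=24$. For extremal lattices of dimension $72$ and $p\geq 7$ one has
$d=0$ \cite{N72}.
\end{remark}

We use Blichfeldt's bound in the following form.

\begin{lemma}\label{blich}
A lattice $F$ of even dimension $N>0$ with $\min(F)\geq 2m+2$ satisfies
$$15.7\,(m+1)<(N+9)\det(F)^{1/N}.$$
\end{lemma}

\bew
Let $N=2b$. By \cite{Blichfeldt} we have
$\min(F)\leq\frac2\pi\,((b+1)!)^{1/b}\det(F)^{1/N}$. As $5\pi>15.7$, it is
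enough to show that $(b+1)!<(\frac{2b+9}{5})^b$. This is checked directly for
$1\leq b\leq 9$. The step from $b$ to $b+1$ requires
$$\frac{2b+11}{2b+4}\left(\frac{2b+11}{2b+9}\right)^b\geq\frac52 .$$
Since $\log\frac uv\geq\frac{2(u-v)}{u+v}$ for $u\geq v>0$, the logarithm of
the left hand side is at least $1-\frac{6b+5}{(b+5)(4b+15)}$. For $b\geq 9$
this is at least $1-\frac{59}{714}>0.917>\log\frac52$.
\eb

\section{Even lattices of prime level}

In this section $p$ is an odd prime. Put $q:=e^{2\pi i\tau}$ and
$\theta_F:=\sum_{x\in F}q^{Q(x)}$, and let $\CT$ denote the constant term of a
Laurent series in $q$. Define
$$P(q):=\prod_{j\geq1}(1-q^j)^{-1},\qquad
P(q)^b=:\sum_{N\geq 0}\pi_b(N)q^N,\qquad \eta(\tau):=q^{1/24}P(q)^{-1}.$$
The numbers $\pi_b(N)$ are positive for $b>0$. For the modularity of theta
series we refer to \cite{Ebeling}.

\subsection{The minimum of the dual lattice}

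The identity (\ref{venkov}) below is the one that Venkov used to classify the
Niemeier lattices \cite[Chapter 18]{SPLAG}. For higher dimensions see
Borcherds \cite{Borcherds}.

\begin{proposition}\label{dual}
Let $M$ be an even $p$-elementary lattice of dimension $d>0$. Then
$\min(M^{\#})\leq 2\lfloor\frac d{24}\rfloor+2$.
\end{proposition}

\bew
Passing to a maximal even overlattice makes $M^{\#}$ smaller. So we may assume
that $M^{\#}/M$ is an anisotropic quadratic space over $\F_p$. Its dimension $e$
is at most 2. By Milgram's formula, $e=0$ implies $d\equiv0\pmod 8$, and $e=2$
implies $d\equiv 4\pmod 8$. Put $\ell:=\lfloor\frac d{24}\rfloor+1$ and
$d':=24\ell-d$. Then $d'$ is even, $d'\equiv-d\pmod 8$ and $d'>e$.
By \cite[Corollary 1.10.2]{Nikulin} the last two conditions imply that there is
a positive definite even lattice $M'$ of dimension $d'$ whose discriminant form
is the negative of that of $M$.

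We claim that $M'$ may be chosen to contain a vector $y_0$ with $Q(y_0)=1$.
If $d'-e\geq2$, then at every prime the completion of $M'$ has an orthogonal
summand that is even unimodular of rank at least 2, and so it represents $1$.
Therefore some lattice in the genus of $M'$ represents $1$. Otherwise $d'=2$ and $e=1$.
The positive binary forms of discriminant $-p$ form a single genus, and it
contains $X^2+XY+\frac{p+1}4Y^2$. This proves the claim.

Gluing gives an even unimodular lattice $\Lambda$ of dimension $24\ell$ with
$M\perp M'\subseteq\Lambda\subseteq M^{\#}\perp M'^{\#}$. The polynomial
$h(x,y):=Q(y)/d'-Q(x)/d$ is harmonic, so $\sum_{v\in\Lambda}h(v)q^{Q(v)}$ is a
modular form of level 1 and weight $12\ell+2$. Its quotient by $\eta^{24\ell}$
has weight 2 and no pole in the upper half plane. Hence the constant term of
this quotient vanishes:
\begin{equation}\label{venkov}
\sum_{v\in\Lambda,\ Q(v)\leq\ell}h(v)\,\pi_{24\ell}(\ell-Q(v))=0 .
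\end{equation}
The vector $(0,y_0)$ contributes a positive term. So there is some
$v=(x,y)\in\Lambda$ with $Q(v)\leq\ell$ and $h(v)<0$.
Then $0\neq x\in M^{\#}$ and $Q(x)\leq\ell$.
\eb

\subsection{A bound for the determinant}

Let $\sigma_1(j)$ be the sum of the divisors of $j$, with $\sigma_1(j)=0$ for
$j\notin\Z$. The Eisenstein series
$$E:=1+\frac{24}{p-1}\sum_{j\geq1}\bigl(\sigma_1(j)-p\,\sigma_1(j/p)\bigr)q^j$$
has weight 2 for $\Gamma_0(p)$ and positive coefficients, and it satisfies
$E(-1/p\tau)=-p\tau^2E(\tau)$. For integers $\alpha,\beta\geq0$ with
$\alpha+p\beta=24m$ put
$$c(\alpha,\beta):=\CT\frac{E(\tau)}{\eta(\tau)^{\alpha}\eta(p\tau)^{\beta}}
=\mbox{the coefficient of $q^m$ in }\ E\,P(q)^{\alpha}P(q^p)^{\beta}.$$
If $p\geq5$, then $p^2\equiv1\pmod{24}$, so $p\alpha+\beta$ is also a multiple
of 24.

\begin{proposition}\label{det}
Let $\alpha,\beta$ be positive integers with $\alpha+p\beta=24m$ and
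$p\alpha+\beta=24m'$, where $m,m'\in\Z$. Let $F$ be an even $p$-elementary
lattice of dimension $\alpha+\beta$ and determinant $p^s$, with
$s\equiv\beta\pmod2$. If $\min(F)>2m$, then
$$c(\alpha,\beta)\geq p^{(\beta-s)/2}\,c(\beta,\alpha),$$
with equality if and only if $\min(\sqrt p\,F^{\#})>2m'$.
\end{proposition}

\bew
Put $2k:=\alpha+\beta$ and $F':=\sqrt p\,F^{\#}$. The series $\theta_F$ has
weight $k$ for $\Gamma_0(p)$ and character $\bigl(\frac{(-1)^kp^s}{\cdot}\bigr)$.
By \cite[Theorem 1.64]{Ono} the product $\eta(\tau)^\alpha\eta(p\tau)^\beta$ has
weight $k$ for $\Gamma_0(p)$ and character
$\bigl(\frac{(-1)^kp^\beta}{\cdot}\bigr)$. The two characters agree, so
$$T(\tau):=\frac{\theta_F(\tau)}{\eta(\tau)^\alpha\eta(p\tau)^\beta}$$
is invariant under $\Gamma_0(p)$. Thus $\omega:=2\pi i\,TE\,d\tau$ is a
meromorphic differential on $X_0(p)$ with poles only at the cusps $\infty$
and $0$. Since $\theta_F=1+O(q^{m+1})$, its residue at $\infty$ is
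$c(\alpha,\beta)$.

The involution $w:\tau\mapsto-1/p\tau$ interchanges the cusps, and
$w^*(E\,d\tau)=-E\,d\tau$. From
$\theta_F(w\tau)=p^{-s/2}(p\tau/i)^k\theta_{F'}(\tau)$ and
$\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$ we get
$$T(w\tau)=p^{(\beta-s)/2}\,
\frac{\theta_{F'}(\tau)}{\eta(\tau)^\beta\eta(p\tau)^\alpha}.$$
The two residues of $\omega$ add up to zero, so
$$c(\alpha,\beta)=p^{(\beta-s)/2}\,
\CT\bigl(q^{-m'}\,\theta_{F'}\,E\,P(q)^\beta P(q^p)^\alpha\bigr).$$
All coefficients of $E\,P(q)^\beta P(q^p)^\alpha$ are positive. The zero vector
of $F'$ contributes $c(\beta,\alpha)$ to the constant term. Any other $x\in F'$
contributes a positive amount if $Q(x)\leq m'$, and nothing otherwise.
\eb

To apply this in all dimensions we have to compare the two constant terms.

\begin{proposition}\label{compare}
Let $p=5$ and $m\geq3$, or let $p=7$ and $m\geq4$. If $\alpha,\beta$ are integers
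with $\alpha+p\beta=24m$ and $\alpha>\beta\geq\frac{12m}{p-1}$, then
$c(\alpha,\beta)<c(\beta,\alpha)$.
\end{proposition}

\bew
For $p=5$ and $m=3$ there are three cases. Using
$E=1+6q+18q^2+24q^3+42q^4+6q^5+72q^6+\ldots$ one finds
$$\begin{array}{c|ccc}
(\alpha,\beta)&(17,11)&(22,10)&(27,9)\\ \hline
c(\alpha,\beta)&2625&4600&7350\\
c(\beta,\alpha)&6125&22040&62550
\end{array}$$
Now let $m\geq4$. Write $p\alpha+\beta=24(m+r)$ and $\rho:=r/m$. Then $r$ is a
positive integer, and
$$\beta=\frac{24m\,(p-1-\rho)}{p^2-1},\qquad
\frac\beta\alpha=\frac{p-1-\rho}{p-1+p\rho}.$$
The lower bound on $\beta$ says that $\rho\leq1$ for $p=5$ and $\rho\leq2$ for
$p=7$. Put
$$\sum_{N\geq0} g(N)q^N:=E\,P(q)^\beta P(q^p)^\beta .$$
Since $P(q)^b=\exp(b\sum_j\sigma_1(j)q^j/j)$, the number $\pi_b(N)$ is a
polynomial in $b$ of degree $N$ with non-negative coefficients. So
$\pi_\alpha(N)\leq(\alpha/\beta)^m\pi_\beta(N)$ for $N\leq m$.
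Also $P(q^p)^{\alpha-\beta}$ has non-negative coefficients and constant term 1.
Hence
\begin{equation}\label{two}
c(\alpha,\beta)\leq(\alpha/\beta)^m g(m),\qquad c(\beta,\alpha)\geq g(m+r).
\end{equation}

Next we estimate the growth of $g$. Let $x_N:=\pi_\beta(N-1)/\pi_\beta(N)$.
For every integer $b\geq3$ the sequence $(\pi_b(N))_{N\geq 0}$ is log-concave.
(For $N\geq1$ this is part of the conjecture of Chern, Fu and Tang, proved in
\cite{BKRT}, and $\pi_b(1)^2=b^2\geq b(b+3)/2=\pi_b(2)$.)
So $x_N$ is non-decreasing in $N$. As $g$ is the convolution of $\pi_\beta$ with
a non-negative sequence, it follows that
\begin{equation}\label{growth}
g(N-1)\leq x_N\,g(N).
\end{equation}
Logarithmic differentiation of $P(q)^\beta$ gives
$N\pi_\beta(N)=\beta\sum_{j=1}^N\sigma_1(j)\pi_\beta(N-j)$, that is,
\begin{equation}\label{rec}
\frac N\beta=\sum_{j=1}^N\sigma_1(j)\,x_Nx_{N-1}\cdots x_{N-j+1}.
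\end{equation}
After division by $x_N$ the right hand side is still non-decreasing in $N$.
So $N/x_N$ is non-decreasing, and $x_{N-i}\geq(1-i/N)\,x_N$ for $i<N$.
We insert this into the first four terms of (\ref{rec}) and obtain, for $N\geq5$,
$$N/\beta\geq S(x_N),\qquad\mbox{where}\quad S(x):=x+2.4\,x^2+1.92\,x^3+1.344\,x^4.$$
Let $\bar x$ be the arithmetic mean of $x_{m+1},\ldots,x_{m+r}$.
By (\ref{growth}) and the inequality between the means,
$g(m)\leq\bar x^{\,r}g(m+r)$. Since $S$ is convex for $x\geq0$ and $m\geq4$,
$$S(\bar x)\leq\frac{m+(r+1)/2}{\beta}\leq
t(\rho):=\frac{(p^2-1)(9+4\rho)}{192\,(p-1-\rho)}.$$
In view of (\ref{two}) we need $\bar x^{\,r}<(\beta/\alpha)^m$. As $S$ is
increasing, it is enough to show that
\begin{equation}\label{goal}
t(\rho)<S(Y(\rho)),\qquad\mbox{where}\quad
Y(\rho):=\left(\frac{p-1-\rho}{p-1+p\rho}\right)^{1/\rho}.
\end{equation}
The function $t$ is increasing. So is $Y$ on our range, because $-\log Y(\rho)$
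is the mean value over $0\leq u\leq\rho$ of
$\frac{p^2-1}{(p-1+pu)(p-1-u)}$, which decreases for $u\leq\frac{(p-1)^2}{2p}$.
We put $Y(0):=e^{-(p+1)/(p-1)}$, the limit at $0$. In the following table $y$ is
a lower bound for $Y$ at the left end of the interval, and $t$ is evaluated at
the right end.
$$\begin{array}{c|ccc|ccccc}
&\multicolumn{3}{c|}{p=5}&\multicolumn{5}{c}{p=7}\\
\rho&[0,\frac13]&[\frac13,\frac23]&[\frac23,1]
&[0,\frac13]&[\frac13,\frac23]&[\frac23,\frac54]&[\frac54,\frac53]&[\frac53,2]\\[1mm] \hline
y&0.22&0.27&0.30&0.26&0.31&0.35&0.40&0.43\\
S(y)>&0.359&0.489&0.578&0.462&0.610&0.746&0.941&1.072\\
t<&0.353&0.438&0.542&0.456&0.547&0.737&0.904&1.063
\end{array}$$
This proves (\ref{goal}) on each interval.
\eb

\section{Automorphisms of prime order in dimension $24m$}

\noindent\underline{Proof of Theorem \ref{main}.}\
Let $\sigma$ have type $p-(z,d)-s$ with $d>0$. Both $L_K$ and $L_I$ have
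minimum at least $2m+2$.

\smallskip\noindent{\em The case $p=2$.}
A unimodular lattice of dimension $N$ has minimum at most
$2\lfloor\frac N{24}\rfloor+2$, except for $N=23$, where the bound is 3
\cite{RS}. By Remark \ref{facts}~(b) there are unimodular lattices of minimum
at least $m+1$ in dimensions $d$ and $z$. So $d,z\geq24\lfloor\frac m2\rfloor$.
The exception only matters for $m=2$, and then $d=z=24$ by Remark \ref{small}.
For $m\geq2$ we get $z\geq8m$, which means $d\leq2z$. For $m=1$ see
Remark \ref{small}.

\smallskip\noindent{\em The lower bound for odd $p$.}
Apply Proposition \ref{dual} to $M=\sqrt p\,L_K^{\#}$, whose dual lattice is
$\frac1{\sqrt p}L_K$. This gives $\frac{m+1}p\leq\lfloor\frac d{24}\rfloor+1$, so
$\lfloor\frac d{24}\rfloor\geq\lceil\frac{m+1}p\rceil-1=\lfloor\frac mp\rfloor$.

\smallskip\noindent{\em The upper bound for $p=3$.}
An even 3-modular lattice of dimension $2z$ has minimum at most
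$2\lfloor\frac z6\rfloor+2$ \cite{Quebbemann}. So $z\geq6m$ by
Remark \ref{facts}~(c), which means $d\leq2z$.

\smallskip
For $p\geq5$ we assume that $d>2z$ and derive a contradiction.
By Remark \ref{small} we have $m\geq4$, or $p=5$ and $m=3$.
Lemma \ref{blich} applied to $L_I$ gives
$$15.7\,(m+1)<\bigl((p-1)z+9\bigr)\,p^{1/(p-1)}.$$
Now $5^{1/4}<1.5$, $7^{1/6}<1.39$, and $p^{1/(p-1)}<1.28$ for $p\geq11$. Therefore
\begin{equation}\label{zbig}
z>2m\ \ (p=5),\qquad z>m\ \ (p=7),\qquad (p-1)z>12m\ \ (p\geq11).
\end{equation}

\smallskip\noindent{\em The upper bound for $p=5$ and $p=7$.}
We use whichever of $L_K$ and $L_I$ has dimension at most $12m$.
If $d\leq12m$, put
$$F:=L_K,\qquad\beta:=z,\qquad\alpha:=d-z.$$
Then $\alpha>\beta$ by assumption. If $d>12m$, put
$$F:=L_I,\qquad\beta:=\frac d{p-1}=\frac{24m}{p-1}-z,\qquad\alpha:=(p-1)z-\beta.$$
Here $\beta>z$ and $\beta\equiv z\pmod2$, and $\alpha-\beta=24m-(p+1)\beta$ is
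positive by (\ref{zbig}). In both cases
$$\dim(F)=\alpha+\beta,\qquad\alpha+p\beta=24m,\qquad
\alpha>\beta\geq\frac{12m}{p-1},$$
and $\beta-s$ is even and non-negative. So
$c(\alpha,\beta)\geq c(\beta,\alpha)$ by Proposition \ref{det}. This
contradicts Proposition \ref{compare}.

\smallskip\noindent{\em The upper bound for $p\geq11$.}
Lemma \ref{blich} applied to $L_K$ gives
\begin{equation}\label{fix}
15.7\,(m+1)<(d+9)\,p^{z/d}.
\end{equation}
The dimension $d$ is even and $1\leq z\leq\frac d2-1$. First let $d\leq10$.
As $p\leq24(m+1)/z$ and $m+1\geq5$, inequality (\ref{fix}) implies
$78.5<(d+9)(120/z)^{z/d}$. The right hand side is largest for $z=\frac d2-1$.
For $d=4,6,8,10$ it is then less than $44,59,68,75$ respectively, a
contradiction.

So $d\geq12$. For the three smallest primes the equation
$24m=d+(p-1)z\geq96$ gives more. If $p=11$, then $12$ divides $d-2z$, so
$96\leq6d-60$ and $d>24$. If $p=13$, then $12$ divides $d$ and $96<7d$, so
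$d\geq24$. If $p=17$, then $8$ divides $d$, so $d\geq16$. Consider
$$H(u):=15.7\left(1+\frac{d+(p-1)u}{24}\right)-(d+9)\,p^{u/d}.$$
This function is concave, $H(z)<0$ by (\ref{fix}), and
$\frac d{p-1}<z<\frac d2$ by (\ref{zbig}). We reach a contradiction by showing
that $H$ is positive at both ends of this interval. At the left end
$$H\bigl(\tfrac d{p-1}\bigr)>15.7+1.3\,d-1.28\,(d+9)>0.$$
At the right end
$$H\bigl(\tfrac d2\bigr)>G(p,d):=15.7+0.327\,(p+1)\,d-(d+9)\sqrt p.$$
For $p\geq11$ and $d\geq12$ the function $G$ increases in both variables.
It is positive at $(p,d)=(11,24)$, $(17,16)$ and $(19,12)$, and this covers all
cases.

\smallskip\noindent{\em The case of equality.}
Let $p$ be odd and $d=2z$, so that $(p+1)z=24m$. Proposition \ref{det} with
$F=L_K$ and $\alpha=\beta=z$ gives $c(z,z)\geq p^{(z-s)/2}c(z,z)$.
Since $s\leq z$ and $c(z,z)>0$, we conclude that $s=z$ and that equality holds.
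So $\min(\sqrt p\,L_K^{\#})>2m$.
\eb

\section{Dimensions 48 and 72}

Within the range of Theorem \ref{main} the constant terms give further
restrictions. Table \ref{t2} shows the effect on the known lists.

\begin{theorem}\label{lists}
Let $\sigma$ be an automorphism of an extremal even unimodular lattice of
dimension $n$.
\begin{itemize}
\item[(a)] If $n=48$, then $\sigma$ is not of type $3-(13,22)-13$ or
$3-(14,20)-14$.
\item[(b)] If $n=72$ and $\sigma$ has order $3$, then its type is
$3-(18,36)-18$, $3-(21,30)-21$, $3-(24,24)-24$ or $3-(36,0)-0$.
\item[(c)] If $n=72$ and $\sigma$ has order $5$, then its type is
$5-(12,24)-12$, $5-(13,20)-13$, $5-(14,16)-14$, $5-(14,16)-12$,
$5-(16,8)-8$ or $5-(18,0)-0$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The values of $z$ that are not excluded}\label{t2}
\smallskip
\begin{tabular}{|c|c|l|l|}
\hline
$n$ & $p$ & by \cite{Fourth}, \cite{N72} & by Theorem \ref{lists}\\ \hline\hline
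48 & 3 & $13,14,15,16,20,24$ & $15,16,20,24$\\ \hline
72 & 3 & $18,19,20,21,22,23,24,36$ & $18,21,24,36$\\ \hline
72 & 5 & $9,10,11,12,13,14,16,18$ & $12,13,14,16,18$\\ \hline
\end{tabular}
\end{table}

\bew
We start from the third column of Table \ref{t2}. In dimension 72 the value of
$s$ is given in \cite{N72} for $p=3$, $z=24,36$ and for $p=5$, $z=16,18$.

(c) Theorem \ref{main} gives $z\geq12$, and $s=12$ if $z=12$. For $z=13$ and
$z=14$ apply Proposition \ref{det} to $L_K$ with $(\alpha,\beta)=(d-z,z)$.
We have
$$c(7,13)=500,\quad c(13,7)=200,\qquad c(2,14)=100,\quad c(14,2)=20.$$
So $s=13$ if $z=13$, and $s\geq12$ if $z=14$.

(a), (b) We adapt the proof of Proposition \ref{det} so that $z$ need not be a
multiple of 3. Let $a=1+6q+6q^3+\ldots$ be the theta series of the root lattice
$A_2$, and put
$$A:=\eta(\tau)^9/\eta(3\tau)^3,\qquad B:=\eta(3\tau)^9/\eta(\tau)^3.$$
These are forms of weights $1,3,3$ for $\Gamma_0(3)$ with character
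$(\frac{-3}{\cdot})$. Let $d=2k$. The operator that sends a form $f$ of weight
$\kappa$ to $(\sqrt3\,\tau/i)^{-\kappa}f(-1/3\tau)$ acts by
$$a\mapsto a,\qquad A\mapsto27B,\qquad B\mapsto A/27,\qquad
\theta_{L_K}\mapsto3^{(k-s)/2}\,\theta_{\sqrt3L_K^{\#}}.$$
Write $k=3(m+j)+2-e$ with $e\in\{0,1,2\}$. Then $\theta_{L_K}a^eA^{-j}B^{-m}$ has
weight 2, trivial character and no pole in the upper half plane. The residue
theorem yields
$$\CT(a^eA^{-j}B^{-m})=3^{(k-s)/2+3(m-j)}\,
\CT\bigl(\theta_{\sqrt3L_K^{\#}}\,a^eA^{-m}B^{-j}\bigr).$$
In all cases below $A^{-m}B^{-j}=q^{-j}P(q)^{9m-3j}P(q^3)^{9j-3m}$ has
non-negative coefficients. Therefore $u\geq3^{(z-s)/2}\lambda v$, where
$$u:=\CT(a^eA^{-j}B^{-m}),\qquad v:=\CT(a^eA^{-m}B^{-j}),\qquad
\lambda:=3^{(k-z)/2+3(m-j)}.$$
These numbers are as follows.
$$\begin{array}{c|rr|rrrrr}
&\multicolumn{2}{c|}{m=2}&\multicolumn{5}{c}{m=3}\\
z&13&14&19&20&21&22&23\\ \hline
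(j,e)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)&(1,0)&(1,1)\\
u&9&27&276&606&1260&24&30\\
v&15&21&252&378&540&24&30\\
\lambda&9&3&9&3&1&9&3
\end{array}$$
The inequality fails in every column except $z=21$, where it forces $s=21$.
Finally, for $m=3$ and $z=18$ we have $d=2z$, so $s=18$ by Theorem \ref{main}.
\eb

\begin{remark}
By Theorem \ref{lists} (a), the only type with trace greater than $4$ that
remains in the list of \cite{Fourth} is $5-(8,16)-8$. Together with the
uniqueness theorem of \cite{Fourth}, this shows that $P_{48m}$ is the only
extremal even unimodular lattice of dimension $48$ with an automorphism of prime
order and trace greater than $4$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Blichfeldt} H. F. Blichfeldt, The minimum value of quadratic forms, and
the closest packing of spheres. Math. Ann. 101 (1929) 605--608.
\bibitem{Borcherds} R. E. Borcherds, Automorphic forms on $O_{s+2,2}(\R)$ and
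infinite products. Invent. Math. 120 (1995) 161--213.
\bibitem{BKRT} K. Bringmann, B. Kane, L. Rolen, Z. Tripp, Fractional partitions
and conjectures of Chern--Fu--Tang and Heim--Neuhauser. Trans. Amer. Math. Soc.
Ser. B 8 (2021) 615--634.
\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker,
R. A. Wilson, {\em Atlas of finite groups.} Oxford University Press, 1985.
\bibitem{CN} J. H. Conway, S. P. Norton, Monstrous moonshine. Bull. London Math.
Soc. 11 (1979) 308--339.
\bibitem{SPLAG} J. H. Conway, N. J. A. Sloane, {\em Sphere packings, lattices and
groups.} 3rd edition, Springer, 1999.
\bibitem{Ebeling} W. Ebeling, {\em Lattices and codes.} 3rd edition, Springer, 2013.
\bibitem{MOS} C. L. Mallows, A. M. Odlyzko, N. J. A. Sloane, Upper bounds for
modular forms, lattices, and codes. J. Algebra 36 (1975) 68--76.
\bibitem{N48} G. Nebe, On automorphisms of extremal even unimodular lattices.
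Int. J. Number Theory 9 (2013); arXiv:1212.0865.
\bibitem{Fourth} G. Nebe, A fourth extremal even unimodular lattice of dimension
48. Discrete Math. 331 (2014) 133--136; arXiv:1312.3780.
\bibitem{N72} G. Nebe, Automorphisms of extremal unimodular lattices in dimension
72. J. Number Theory 161 (2016); arXiv:1409.8473.
\bibitem{Nikulin} V. V. Nikulin, Integral symmetric bilinear forms and some of
their applications. Math. USSR Izv. 14 (1980) 103--167.
\bibitem{Ono} K. Ono, {\em The web of modularity.} CBMS Regional Conference Series
102, Amer. Math. Soc., 2004.
\bibitem{Quebbemann} H.-G. Quebbemann, Modular lattices in Euclidean spaces.
J. Number Theory 54 (1995) 190--202.
\bibitem{RS} E. M. Rains, N. J. A. Sloane, The shadow theory of modular and
unimodular lattices. J. Number Theory 73 (1998) 359--389.
\bibitem{Sakamoto} R. Sakamoto, Two extremal even unimodular lattices of rank 88.
arXiv:2609.15633.
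\end{thebibliography}

\end{document}
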